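# Mating of trees and fluctuations of SLE$_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\kappa\to\infty$ limit of chordal SLE$_\kappa$ together with its couplings to the Gaussian free field and to Liouville quantum gravity. After a vertical stretch, the curve converges uniformly to the Peano curve traced by a Brownian motion and its local time. The mating-of-trees correspondence has an explicit limit as $\gamma\to0$: the imaginary geometry field and the Liouville field produce two white noises, which are the two peanosphere Brownian motions spread along this curve. Flow lines converge to the squared Bessel flow lines driven by the first noise. For radial SLE we prove a uniform central limit theorem for the time at which each point is visited. The angular derivative of the limit is the Gaussian free field minus its circle averages.

## 1 Introduction

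The Schramm–Loewner evolution SLE$_\kappa$ [Sch] is the canonical family of conformally invariant random planar curves. It is space-filling for $\kappa\ge8$. Much of what is known in this range comes from two couplings with the Gaussian free field (GFF): imaginary geometry [Dub, MS] and mating of trees [DMS].

We start from the definition in the upper half-plane $\mathbb H$. Fix a standard Brownian motion $B$, the same for all $\kappa>8$, and solve
$$\partial_tg_t(z)=\frac2\kappa\,\frac1{g_t(z)-B_t},\qquad g_0(z)=z. \tag{1.1}$$
Let $f_t=g_t^{-1}$. Then $\eta(t)=f_t(B_t)$ is chordal SLE$_\kappa$, slowed down by the factor $\kappa$, and its hull is $K_t=\eta[0,t]$ [RS].

This paper concerns the limit $\kappa\to\infty$. Ang, Park and Wang [APW] showed that radial SLE concentrates on concentric disks, and they computed its large deviation rate function. Viklund and Wang [VW] identified this rate function with a Dirichlet energy, and read the identity as a deterministic counterpart of the couplings above. It is asked in [APW] what chordal SLE$_\infty$ is, how SLE$_\infty$ fluctuates, and why the square of a free field appears. We approach these questions by passing to the limit in the couplings themselves.

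Put
$$\sigma=\frac{2\pi}\kappa,\qquad \Sigma(x+iy)=(x,y/\sigma),\qquad \mathbb U=\mathbb R\times(0,\infty).$$
A heuristic suggests the limit of the curve. If $g_t(z)=X_t+i\sigma Y_t$, then $X$ barely moves, while
$$\partial_tY_t=-\frac1\pi\,\frac{\sigma Y_t}{(X_t-B_t)^2+\sigma^2Y_t^2}$$
is minus an approximate Dirac mass at $B_t=X_t$. So $Y$ should decrease by the local time $\ell_t(x)$ of $B$ at $x=X_0$, and the stretched curve should approach
$$\eta^\infty(t)=(B_t,\ell_t(B_t)).$$
We say that an event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\kappa^{-n})$ for every $n$.

**Theorem 1.1.** *Fix $T>0$ and $b<1/2$. W.o.p., for all $t\le T$, $|x|\le\log\kappa$ and $0\le y\le\log\kappa$,*
$$\big|\Sigma f_t(x+i\sigma y)-(x,\,y+\ell_t(x))\big|\le\kappa^{-b}.$$
*In particular, $\sup_{t\le T}|\Sigma\eta(t)-\eta^\infty(t)|\le\kappa^{-b}$ w.o.p.*

Our main result describes the fields; Section 2 gives precise definitions. Let $h$ be the GFF whose counterflow line is $\eta$. Let $\Phi$ be an independent $\frac{3\gamma}2$-quantum wedge with $\gamma=4/\sqrt\kappa$, and let $\mu$ be its area measure. Let $(L_a,R_a)$ be the changes in the left and right quantum boundary lengths when $\eta$ has covered quantum area $a$.

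The mating-of-trees theorem says that $(L,R)$ is a correlated Brownian motion which determines $(\Phi,\eta)$, and hence $h$. It gives no formula for them. In the limit there is one. For a field $u$ on $\mathbb H$, we denote its normalized vertical derivative in the stretched coordinates by
$$\Xi[u](F)=-\frac{\sqrt\kappa}{2\pi}\iint u(x+i\sigma y)\,\partial_yF(x,y)\,dx\,dy,\qquad F\in C_c^\infty(\mathbb U).$$

**Theorem 1.2 (Mating of trees at $\gamma=0$).** *As $\kappa\to\infty$, the following hold.*

*(a) For every $F\in C_c^\infty(\mathbb U)$, $\Xi[h](F)$ converges in $L^2$ to the white noise*
$$\xi(F)=\int_0^\infty F(\eta^\infty(t))\,dB_t .$$

*(b) Locally uniformly in $t$, in probability, $\mu(K_t)/\sigma\to t$ and $\frac12(L-R)_{\sigma t}\to B_t$.*

*(c) Let $B^\kappa_t=\frac1{2\sigma}(L+R)_{\sigma t}$. Then $(B,B^\kappa,\Xi[\Phi])$ converges in law to $(B,B',\xi')$, where $B'$ is a standard Brownian motion independent of $B$ and*
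$$\xi'(F)=\int_0^\infty F(\eta^\infty(t))\,dB'_t .$$
*Here paths converge locally uniformly, and $\Xi[\Phi]$ converges in finite-dimensional distributions.*

In particular, the conformal embedding of the mated trees becomes explicit. Let $\bar\eta$ be $\eta$ parametrized by quantum area, and let $\mathcal L_a(x)$ be the occupation density of $L|_{[0,a]}$ at $x$.

**Corollary 1.3.** *For every $T$, in probability,*
$$\sup_{a\le\sigma T}\big|\Sigma\bar\eta(a)-\Sigma\big(L_a+i\mathcal L_a(L_a)\big)\big|\to0 .$$

The noise $\xi$ also governs the flow lines of $h$. For $\delta>0$, let $\eta_\delta$ be the flow line from $0$ with angle $-\frac\pi2+\frac{2\pi\delta}{\kappa-4}$. Let $Y^\delta$ be the strong solution of
$$Y(x)=\delta x+2\int_0^x\!\!\int_0^{Y(x')}\xi(dx',dy),\qquad x\ge0. \tag{1.2}$$
It is a squared Bessel process of dimension $\delta$.

**Theorem 1.4.** *Fix $\delta,x_*>0$. The curve $\Sigma\eta_\delta$, stopped on first reaching $\{x=x_*\}$, converges in probability, in the Hausdorff distance, to the graph of $Y^\delta$ over $[0,x_*]$.*

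Our last result treats the macroscopic scale, in the setting of [APW]. Let $f_t^{\rm rad}$ be the radial Loewner chain in the unit disk $\mathbb D$ driven by $\zeta_t=e^{i\sqrt\kappa B_t}$. Let $\tau(z)$ be the first time its curve visits $z$. Set
$$X^\kappa_t(z)=\frac{\sqrt\kappa}2\log\frac{e^tf^{\rm rad}_t(z)}z,\qquad \mathcal H^\kappa(z)=\frac{\sqrt\kappa}2\big(\tau(z)+\log|z|\big).$$

**Theorem 1.5.** *The triple $(B,X^\kappa,\mathcal H^\kappa)$ converges in law to $(B,X,\mathcal H)$, uniformly on compact subsets of $[0,\infty)$, $[0,\infty)\times\overline{\mathbb D}$ and $\overline{\mathbb D}\setminus\{0\}$ respectively. The field $\mathcal H$ is independent of $B$, has mean zero on each circle centered at $0$, and satisfies $\mathcal H(e^{-t+i\theta})=\operatorname{Re}X_t(e^{i\theta})$. Moreover,*
$$z\mapsto\partial_\theta\mathcal H(z)+B_{\log(1/|z|)}$$
*is a Dirichlet GFF on $\mathbb D$.*

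Two remarks place these results among earlier work.

The stretch $\Sigma$ and the role of local time go back to Beffara's study of the hull [Bef, Sec. 5.2]. Theorem 1.1 gives uniform control of the curve and of the maps up to the boundary. The noise $\xi$ was introduced by Aïdékon, Hu and Shi [AHS] in connection with the Ray–Knight theorems, and the solutions of (1.2) are studied in [DL, AWY]. Theorem 1.5 builds on the same effect as Bolthausen's central limit theorem for circular local time [Bol]. It parallels Silvestri's theorem for Hastings–Levitov growth [Sil].

The opposite limit $\gamma\to2$ of mating of trees was found by Aru, Holden, Powell and Sun [AHPS]. The limit $\gamma\to0$ of the Liouville field is treated in [LRV, FT], and its study through mating of trees is proposed in [DHTY]. To our knowledge, Theorems 1.2 and 1.4 are the first limit theorems for the full coupling in this regime. They describe a layer of height of order $1/\kappa$. We do not prove a macroscopic version of Theorem 1.2.

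Section 2 recalls the facts we use, Section 3 contains the proofs, and Section 4 gives a consequence and some questions.

## 2 Local time and the SLE couplings

### 2.1 The limiting curve

Let $A_t=\{(x,y):0<y<\ell_t(x)\}$, so that $A_\infty=\mathbb U$. The occupation times formula [RY, Ch. VI] gives
$$\int_0^tF(\eta^\infty(s))\,ds=\iint_{A_t}F,\qquad t\in[0,\infty]. \tag{2.1}$$
Hence $F\mapsto F\circ\eta^\infty$ is an isometry from $L^2(\mathbb U)$ to $L^2(\mathbb R_+)$. It sends $\mathbf 1_{A_t}$ to $\mathbf 1_{[0,t]}$, so it is unitary.

The integral defining $\xi(F)$ has deterministic quadratic variation $\|F\|^2$, so $\xi$ is a white noise [AHS]. Equation (1.2), understood as a Walsh integral with time variable $x$, has a pathwise unique strong solution [DL].

### 2.2 Imaginary geometry

We normalize the GFF by $\|u\|_\nabla^2=\frac1{2\pi}\int|\nabla u|^2$, and write $\lambda'=\pi/\sqrt\kappa$ and $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. For any Loewner chain, we set $\operatorname{Im}g_t(z)=0$ once $z$ is swallowed. For $\kappa>8$, the standard coupling [Dub, She, MS] is
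$$h=h^0-\lambda'+\frac{2\lambda'}\pi\arg z,\qquad h^0=-\sqrt\kappa\int_0^\infty\partial_t\operatorname{Im}g_t(\cdot)\,dB_t, \tag{2.2}$$
in the sense of distributions. By Hadamard's formula, the total quadratic variation of $(h^0,\varphi)$ is the Green's energy of $\varphi$. Thus $h^0$ is a Dirichlet GFF.

We use the following facts from [MS, Theorems 1.1–1.3 and Sections 2–3]. For large $\kappa$, the flow line $\eta_\delta$ is a simple curve determined by $h$. It is an SLE$_{16/\kappa}(\rho^L;\rho^R)$ with force points $0^\pm$ and
$$\rho^L=-4(\delta+2)/\kappa,\qquad\rho^R=-2+4\delta/\kappa .$$
In capacity time, let $\hat g_t$ be its Loewner maps, $W$ its driving function, and $V^L\le W\le V$ its force points. For a standard Brownian motion $\hat B$,
$$dV=\frac{2\,dt}{V-W},\qquad dV^L=\frac{2\,dt}{V^L-W},\qquad W=\frac4{\sqrt\kappa}\hat B-\frac{\rho^L}2V^L-\frac{\rho^R}2V. \tag{2.3}$$
Finally,
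$$h^0=\int_0^\infty\partial_t\operatorname{Im}\hat g_t(\cdot)\,d\hat B_t+\tilde h, \tag{2.4}$$
where, given $\eta_\delta$, the field $\tilde h$ is a Dirichlet GFF on $\mathbb H\setminus\eta_\delta$.

### 2.3 Mating of trees

Let $\Phi^0$ be the free-boundary GFF with covariance
$$\mathcal G(z,w)=-\log|z-w|-\log|z-\bar w|+2\log|z|_++2\log|w|_+,$$
where $|z|_+=\max(|z|,1)$. Its average on the semicircle of radius $e^s$ is $\mathsf b_{2s}$, for a two-sided Brownian motion $\mathsf b$ independent of the rest of the field.

Let $Q=2/\gamma+\gamma/2$. The wedge $\Phi$ in its circle-average embedding [DMS, Sec. 4.2] is $\Phi^0-\frac{3\gamma}2\log|z|$, conditioned on $\mathsf b_{2s}+(Q-\frac{3\gamma}2)s>0$ for all $s>0$. The conditioning is realized by restarting this process at its last zero $s_0$, and $s_0\to0$ as $\gamma\to0$. So we can write
$$\Phi=\Phi^0-\tfrac{3\gamma}2\log|z|+\psi(|z|), \tag{2.5}$$
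where $\psi=0$ on $[0,1]$ and $\psi(e^s)=\mathsf b_{2(s_0+s)}-\mathsf b_{2s_0}-\mathsf b_{2s}$ for $s\ge0$. The functions $\psi$ are tight in the local Hölder-$\frac13$ topology.

The area and length measures are $\mu=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma\Phi_\epsilon}d^2z$ and $\nu=\lim_{\epsilon\to0}\epsilon^{\gamma^2/4}e^{\gamma\Phi_\epsilon/2}dx$. Lengths on $\partial K_t\cap\mathbb H$ are defined through the field $\Phi\circ f_t+Q\log|f_t'|$. If $\mu(K_t)=a$, then $L_a$ is the length of the part of $\partial K_t\cap\mathbb H$ to the left of the tip, minus $\nu(K_t\cap\mathbb R_-)$. The process $R$ is defined symmetrically.

**Theorem 2.1** ([DMS, Theorem 1.9], with the correlation from [GHMS] and the variance from [ARS]).

*(i) The processes $\frac12(L-R)$ and $\frac12(L+R)$ are independent Brownian motions, with variances $\cot\sigma$ and $\tan\sigma$ per unit area.*

*(ii) Fix $a>0$ and define $t$ by $\mu(K_t)=a$. There is a random $r>0$ such that, with $\phi(z)=f_t(B_t+rz)$, the pair*
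$$\tilde\Phi=\Phi\circ\phi+Q\log|\phi'|,\qquad\tilde B_s=r^{-1}(B_{t+r^2s}-B_t)$$
*has the law of $(\Phi,B)$. Its boundary length process is $(L,R)_{a+\cdot}-(L,R)_a$.*

## 3 Proofs of the main results

Section 3.1 proves Theorem 1.1. Sections 3.2 and 3.3 prove Theorem 1.2 and its corollary, and Section 3.4 treats flow lines. Section 3.5, on radial SLE, is independent of the others. Throughout, $\kappa$ is large.

### 3.1 The limit of the curve

Fix $t\le T$ and let $\beta_s=B_{t-s}-B_t$, a standard Brownian motion on $[0,t]$. For deterministic $z=x+iy\in\mathbb H$, put $Z_s=g_{t-s}(f_t(z+B_t))-B_{t-s}$ and $J_s=\int_0^sdr/Z_r$. By (1.1),
$$Z_s=z-\beta_s-\tfrac2\kappa J_s,\qquad f_t(z+B_t)=z+B_t-\tfrac2\kappa J_t. \tag{3.1}$$
We have $d\log\operatorname{Im}Z=\frac2\kappa|Z|^{-2}ds$ and $y^2\le(\operatorname{Im}Z_s)^2\le y^2+4s/\kappa$. So for $y\le1/2$,
$$\int_0^t|Z_s|^{-2}ds\le\frac\kappa2\log\frac1y. \tag{3.2}$$

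The first lemma uses the reverse-flow martingale familiar from [RS, She].

**Lemma 3.1.** *W.o.p., $|f_t'(x+iy)|\le Cy^{-1/4}$ for all $t\le T$, $|x|\le\log\kappa$ and $0<y\le\kappa^{-2}$.*

*Proof.* Itô's formula for $\log Z$ gives
$$\log f_t'(z+B_t)=\frac2\kappa\int_0^t\frac{ds}{Z_s^2}=-\frac4{\kappa+4}\Big(\log\frac{Z_t}z+\int_0^t\frac{d\beta_s}{Z_s}\Big).$$
Let $|x|\le3\log\kappa$ and $y\le 2\kappa^{-2}$. Since $|Z_t|\ge y$, we have $\log|z/Z_t|\le2\log(1/y)$. So $|f_t'(z+B_t)|>y^{-1/4}$ forces the real part of the stochastic integral to exceed $\frac\kappa{32}\log\frac1y$ in absolute value. By (3.2) and the exponential martingale inequality, this has probability at most $2y^{\kappa/1024}$.

Take a union bound over $y=2^{-k}\le2\kappa^{-2}$, $x\in2^{-k}\mathbb Z$ and $t\in4^{-k}\mathbb Z$ in these ranges. Also, $\sup_{[0,T]}|B|\le\log\kappa$ w.o.p. The Koebe distortion theorem and the Loewner equation give $|\partial_z\log f_t'|\le C/y$ and $|\partial_t\log f_t'|\le C/y^2$, which extend the bound off the grid. ∎

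Write $U\prec a$ if, for every $c>0$, $|U|\le\kappa^ca$ w.o.p., uniformly in the deterministic parameters. If a continuous martingale has quadratic variation $\prec a^2$, then its supremum is $\prec a$.

**Lemma 3.2.** *For $|x|\le3\log\kappa$ and $\kappa^{-2}\le y\le\sigma\log\kappa$,*
$$J_t\prec1,\qquad\operatorname{Im}J_t+\pi\ell_t(x+B_t)\prec\kappa^{-1/2}.$$

*Proof.* By (3.2) and Cauchy–Schwarz, $\int_0^t|Z_s|^{-1}ds\prec\kappa^{1/2}$. Hence $\sup|Z|\prec1$ and $\sup|\log Z|\prec1$. Itô's formula for $\Psi(z)=z\log z-z$ reads
$$\tfrac12J_s=\Psi(Z_s)-\Psi(z)+\int_0^s\log Z\,d\beta+\frac2\kappa\int_0^s\frac{\log Z}Z\,dr. \tag{3.3}$$
The last term is $\prec\kappa^{-1/2}$, and therefore $\sup|J|\prec1$. By (3.1), $e:=\sup_s|Z_s-(x-\beta_s)|\prec\kappa^{-1}$.

It follows that $\operatorname{Im}\Psi(Z_s)+\pi(\beta_s-x)^+\prec\kappa^{-1}$ and
$$|\arg Z_s-\pi\mathbf 1_{\{\beta_s>x\}}|\le\pi\min\big(1,e/|\beta_s-x|\big).$$
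By the occupation formula, the square of the right side has time integral at most $Ce\sup_{x'}\ell_t(x')\prec\kappa^{-1}$. So, up to an error $\prec\kappa^{-1/2}$, the imaginary part of (3.3) is
$$\tfrac12\operatorname{Im}J_t=-\pi\Big[(\beta_t-x)^+-(-x)^+-\int_0^t\mathbf 1_{\{\beta_s>x\}}d\beta_s\Big].$$
By Tanaka's formula, the bracket is half the local time of $\beta$ at $x$. That local time equals $\ell_t(x+B_t)$. ∎

*Proof of Theorem 1.1.* By (3.1) and Lemma 3.2, the stretched error is $\prec\kappa^{-1/2}$ at the point $z+B_t$, for each fixed $(t,z)$ as in that lemma.

On $\kappa^{-2}\le\operatorname{Im}z\le1/2$, Schwarz–Pick and the Loewner equation show that $f_t(z)$ is $O(\kappa^3)$-Lipschitz in $(t,z)$. Local time is jointly Hölder-$\frac15$, with a constant having all moments. A union bound over a grid of mesh $\kappa^{-10}$ therefore gives the theorem for $\sigma y\ge\kappa^{-2}$.

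By Lemma 3.1, $f_t$ varies by $O(\kappa^{-3/2})$ on the remaining vertical segments. This is $O(\kappa^{-1/2})$ after stretching. ∎

**Corollary 3.3.** *For fixed $t$ and $(x,y)\in\mathbb U$, we have $\sigma^{-1}\operatorname{Im}g_t(x+i\sigma y)\to(y-\ell_t(x))^+$ in probability. For every $c>0$, with probability tending to one, the following holds for all $t\le T$: the set $\Sigma K_t$ lies within distance $c$ of $\eta^\infty[0,t]$ and contains $\{(x,y):0\le y\le\ell_t(x)-c\}$.*

*Proof.* If $x+i\sigma y\in K_t$, it lies on $\eta[0,t]$, so $y\le\ell_t(x)+o(1)$. Otherwise it equals $f_t(x'+i\sigma y')$ with $0\le y'\le y$. By (1.1), $|x'|\le\max(|x|,\sup_{[0,t]}|B|)+2\sqrt{t/\kappa}$. Theorem 1.1 then gives $y=y'+\ell_t(x)+o(1)$. All the claims follow. ∎

### 3.2 The imaginary geometry field

For a function $G$ on $\mathbb U$, put $u_G=2\lambda'\,G\circ\Sigma$. With $L^2(\mathbb U)$ norms and inner products on the right,
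$$\Xi[u_G](F)=\langle\partial_yG,F\rangle,\qquad\|u_G\|_\nabla^2=\|\partial_yG\|^2+\sigma^2\|\partial_xG\|^2. \tag{3.4}$$
Let $\mathcal T=C_c^\infty(\mathbb U\setminus\{x=0\})$. The space $\partial_y\mathcal T$ is dense in $L^2(\mathbb U)$, because an $L^2$ function orthogonal to it does not depend on $y$.

The variance of a linear functional of a GFF is its squared dual norm on the Cameron–Martin space. So (3.4) shows that, for both $u=h^0$ and $u=\Phi^0$,
$$\operatorname{Var}\Xi[u](F)\le\|F\|^2,\qquad\operatorname{Var}\Xi[u](F)\to\|F\|^2. \tag{3.5}$$

*Proof of Theorem 1.2(a).* The harmonic part of $h$ contributes $-\frac1\pi\iint\arg(x+i\sigma y)\,\partial_yF$, which tends to $0$. By (2.2), $\Xi[h^0](F)=\int_0^\infty\dot I_t\,dB_t$, where
$$I_t=\iint\big(\sigma^{-1}\operatorname{Im}g_t(x+i\sigma y)-y\big)\,\partial_yF\,dx\,dy. \tag{3.6}$$
By Corollary 3.3 and (2.1), $I_t$ converges boundedly in probability to
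$$-\iint\min(y,\ell_t(x))\,\partial_yF=\iint_{A_t}F=\int_0^tF(\eta^\infty(s))\,ds .$$
By (3.5), the norm of $\dot I$ in $L^2(\mathbb P\otimes dt)$ is at most $\|F\|$, which is the norm of $F\circ\eta^\infty$. So $\dot I\to F\circ\eta^\infty$ weakly, and hence strongly. The Itô isometry finishes the proof. ∎

### 3.3 The quantum wedge and the boundary lengths

Here $\approx$ means that the difference tends to $0$ in probability.

**Lemma 3.4.** *The measures $\sigma^{-1}\Sigma_*\mu$ on $\overline{\mathbb U}$ and $\nu$ on $\mathbb R$ converge vaguely, in probability, to Lebesgue measure. The field $\Xi[\Phi]$ converges in law to a white noise, and $\Xi[\Phi](F)\approx\Xi[\Phi^0](F)$.*

*Proof.* In (2.5), $e^{\gamma\psi}\to1$ locally uniformly, so for the first claim we may drop $\psi$. The first moment densities of $\mu$ and $\nu$ are then
$$|z|^{-3\gamma^2/2}(2\operatorname{Im}z)^{-\gamma^2/2}|z|_+^{2\gamma^2}\qquad\text{and}\qquad|x|^{-3\gamma^2/4}|x|_+^{\gamma^2/2}.$$
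The second moment densities are products of these, times $e^{\gamma^2\mathcal G}$ and $e^{\gamma^2\mathcal G/4}$ respectively. Put $z=x+i\sigma y$ and note that $\gamma^2\log\sigma\to0$. All these densities tend to $1$. On bounded sets they are dominated by products of small negative powers of the distances to $\{x=0\}$, $\{y=0\}$ and $\{x=x'\}$. So the means converge and the variances vanish.

The logarithm in (2.5) contributes to $\Xi[\Phi](F)$ a constant times $\iint\log|x+i\sigma y|\,\partial_yF$, which tends to $0$. On the support of $F$ we have $\psi(|x+i\sigma y|)-\psi(|x|)=O(\sigma^{2/3})$, with a tight constant. So $\psi$ contributes $O(\kappa^{-1/6})$. Now use (3.5). ∎

*Proof of Theorem 1.2(b).* Lemma 3.4 and Corollary 3.3 give $\mu(K_t)/\sigma\approx|A_t|=t$. By monotonicity this is locally uniform in $t$.

By the definition of $L$, $-\min_{[0,\mu(K_t)]}L=\nu(K_t\cap\mathbb R_-)$. Local time is positive on the interior of the range of $B$. So by Corollary 3.3, the left endpoint of $K_t\cap\mathbb R$ converges to $\min_{[0,t]}B$. Hence
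$$\min_{s\le t}L_{\sigma s}\approx\min_{s\le t}B_s. \tag{3.7}$$

Apply Theorem 2.1(ii) with $a=\sigma s$ for a fixed $s$, so that $t\approx s$. The quantum area of the hull of $\tilde B$ at time $1$ is $\mu(K_{t+r^2})-\mu(K_t)$. Divided by $\sigma$, it tends to $1$, by equality in law. Therefore
$$r\approx1. \tag{3.8}$$

Let $(\hat L,B)$ be a subsequential limit in law of $(L_{\sigma\cdot},B)$. Both coordinates are standard Brownian motions. Applying (3.7) to the re-rooted pair gives
$$\hat L_s-\min_{[s,s']}\hat L=B_s-\min_{[s,s']}B$$
for all rational $0\le s<s'$. When $s'$ is large, the minima over $[s,s']$ and $[0,s']$ agree for both paths. Comparing with the case $s=0$ gives $\hat L_s=B_s$.

Thus $L_{\sigma\cdot}\approx B$. Finally, $(L+R)_{\sigma\cdot}\approx0$ by Theorem 2.1(i). ∎

The next lemma computes how $B^\kappa$ responds to a Cameron–Martin shift. Fix $G\in\mathcal T$. Let $u=u_G-\bar u_G$, where $\bar u_G(z)$ is the average of $u_G$ on the semicircle of radius $|z|$.

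The support of $u_G$ meets each semicircle in an angle $O(\sigma)$. Hence $\bar u_G$ and its gradient are $O(\lambda'\sigma)$, and they are supported in a fixed annulus. Since $u$ has zero semicircle averages, the law of $\Phi+u$ has density
$$\mathcal D=\exp\big((\Phi^0,u)_\nabla-\tfrac12\|u\|_\nabla^2\big)$$
with respect to the law of $\Phi$. By (3.4) and (3.5), the variances of $(\Phi^0,u)_\nabla$ and $\Xi[\Phi^0](\partial_yG)$, and their covariance, all tend to $\|\partial_yG\|^2$. So $\mathcal D$ is bounded in $L^2$ and
$$\mathcal D\approx\exp\big(\Xi[\Phi](\partial_yG)-\tfrac12\|\partial_yG\|^2\big). \tag{3.9}$$

**Lemma 3.5.** *For fixed $s>0$, with the curve unchanged,*
$$B_s^\kappa(\Phi+u)-B_s^\kappa(\Phi)\approx\langle\partial_yG,\mathbf 1_{A_s}\rangle .$$

*Proof.* Define $t$ by $\mu(K_t)=\sigma s$, using the unshifted field. Then
$$B_s^\kappa(\Phi)=\frac1{2\sigma}\big[\nu(\partial K_t\cap\mathbb H)-\nu(K_t\cap\mathbb R)\big].$$
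The same expression for $\Phi+u$ equals $B^\kappa_{s'}(\Phi+u)$, with $s'=s(1+O(\sigma))$. Since $\mathcal D$ is bounded in $L^2$, the paths $B^\kappa(\Phi+u)$ are tight. So we may replace $s'$ by $s$.

The shift multiplies length by $e^{\gamma u/2}=1+2\sigma\,G\circ\Sigma+O(\sigma^2)$. Both lengths above are tight, and $G\circ\Sigma$ vanishes on $\mathbb R$. Hence the difference in the statement is
$$\approx\int_{\partial K_t\cap\mathbb H}G\circ\Sigma\;d\nu=\int_{\mathbb R}G(\Sigma\phi(x))\,\tilde\nu(dx),$$
where $\phi$ is as in Theorem 2.1(ii) and $\tilde\nu$ is the boundary measure of $\tilde\Phi$.

By Lemma 3.4, $\tilde\nu$ converges to Lebesgue measure. By Theorem 1.1 and (3.8), $\Sigma\phi(x)\approx(B_s+x,\ell_s(B_s+x))$ locally uniformly in $x$. The integrand is supported in a tight range of $x$. So the integral is $\approx\int G(x,\ell_s(x))\,dx=\langle\partial_yG,\mathbf 1_{A_s}\rangle$. ∎

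*Proof of Theorem 1.2(c).* By Theorem 2.1(i), $B^\kappa$ is a Brownian motion of variance $\tan\sigma/\sigma\to1$. Let $(B,B',\xi')$ be a subsequential limit. Then $B'$ is a standard Brownian motion, and $\xi'$ is a white noise independent of $B$.

By (3.9) and Lemma 3.5, for $F\in\partial_y\mathcal T$ and bounded continuous $\Psi$,
$$\mathbb E\,\Psi\big(B,\,B'_s+\langle F,\mathbf 1_{A_s}\rangle\big)=\mathbb E\big[\Psi(B,B'_s)\,e^{\xi'(F)-\|F\|^2/2}\big].$$
By truncation we may take $\Psi$ linear in its second argument. Replacing $F$ by $cF$ and differentiating at $c=0$ gives
$$\mathbb E[B'_s\,\xi'(F)\mid B]=\langle F,\mathbf 1_{A_s}\rangle .$$
By density, conditionally on $B$ we may take $F=\mathbf 1_{A_s}$. Thus
$$\mathbb E[B_s'\,\xi'(\mathbf 1_{A_s})]=s=\mathbb E[(B'_s)^2]=\mathbb E[\xi'(\mathbf 1_{A_s})^2],$$
which forces $B'_s=\xi'(\mathbf 1_{A_s})$.

So $B'$ is a standard Brownian motion conditionally on $B$. The unitarity noted after (2.1) gives $\xi'(F)=\int F\circ\eta^\infty\,dB'$. This identifies the limit law. ∎

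*Proof of Corollary 1.3.* Theorems 1.1 and 1.2(b) give $\Sigma\bar\eta(\sigma\cdot)\approx\eta^\infty$ and $L_{\sigma\cdot}\approx B$. Up to a deterministic factor tending to $1$, $L_{\sigma\cdot}$ is a standard Brownian motion, and its local time is $\mathcal L_{\sigma t}/\sigma$.

The continuous local time field is a measurable function of the path, and the normalized paths all have the same law. By Lusin's theorem, $\mathcal L_{\sigma\cdot}/\sigma\approx\ell$ locally uniformly. ∎

### 3.4 Flow lines

The force point $V$ in (2.3) is continuous and strictly increasing, and it is unbounded by scaling. We use $x=V_t$ as time, with inverse $t(x)$, and set
$$Y^\kappa(x)=\tfrac\kappa2(V-W)_{t(x)} .$$
Then $t(x)=\kappa^{-1}\int_0^xY^\kappa$, and (2.3) becomes
$$Y^\kappa(x)=\delta x+(\delta+2)|V^L_{t(x)}|+N(x),\qquad N(x)=-2\sqrt\kappa\,\hat B_{t(x)},\qquad\langle N\rangle_x=4\int_0^xY^\kappa. \tag{3.10}$$

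The equation for $V^L$ gives $|V^L_t|\le\sup_{[0,t]}(-W)+2\sqrt t$. As long as $Y^\kappa\le M$, we have $-W\le2M/\kappa$ and $t(x)\le Mx/\kappa$, so $V^L_{t(x)}=O(\kappa^{-1/2})$. Optional stopping bounds the probability that $Y^\kappa$ reaches $M$ before time $x$ by $(\delta x+o(1))/M$. Hence $(Y^\kappa,N)$ is tight, and the $V^L$ term in (3.10) vanishes in the limit.

For $z\in\mathbb H$ with $\Sigma z=(x_0,y_0)$, the function $Z(x)=\frac\kappa2(\hat g_{t(x)}(z)-x)$ solves
$$Z'=-\frac\kappa2\,\frac Z{Z+Y^\kappa},\qquad Z(0)=\tfrac\kappa2x_0+i\pi y_0, \tag{3.11}$$
until $z$ is hit or swallowed. Its imaginary part is nonincreasing and equals $\pi\sigma^{-1}\operatorname{Im}\hat g_{t(x)}(z)$. We will also use that
$$(\log|Z|)'\le-\frac\kappa{3Y^\kappa}\qquad\text{whenever }|Z|\le Y^\kappa/2. \tag{3.12}$$

The following lemma is deterministic.

**Lemma 3.6.** *Suppose that $Y^\kappa\to Y$ locally uniformly along a sequence, and that $\Sigma z_\kappa\to(x_0,y_0)$. Fix $x>0$. In each of the following cases, the solution of (3.11) associated with $z_\kappa$ exists on $[0,x]$ for large $\kappa$.*

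*(i) If $x_0<0$ or $x_0>x$, then $\operatorname{Im}Z(x)\to\pi y_0$.*

*(ii) If $0\le x_0<x$ and $y_0>Y(x_0)$, then $\operatorname{Im}Z(x)\to\pi(y_0-Y(x_0))$.*

*(iii) If $0<x_0<x$, $y_0<Y(x_0)$ and $Y>0$ on $[x_0,x]$, then $Z(x)\to0$.*

*Proof.* Let $\Lambda$ be large compared with the bounds on $Y^\kappa$ and $\operatorname{Im}Z$. Where $|\operatorname{Re}Z|\ge\Lambda$,
$$\operatorname{Re}Z'=-\tfrac\kappa2\big(1+O(|\operatorname{Re}Z|^{-1})\big),\qquad\Big|\frac{d\operatorname{Im}Z}{d\operatorname{Re}Z}\Big|=O(|\operatorname{Re}Z|^{-2}).$$
So $\operatorname{Im}Z$ changes by $O(1/\Lambda)$ in these two regions, and the region $\operatorname{Re}Z\le-\Lambda$ is never left. If $x_0\ge0$, the first time at which $\operatorname{Re}Z\le\Lambda$ tends to $x_0$. Letting $\Lambda\to\infty$ proves (i). It also proves (ii) when $x_0=0$ and the solution starts in the left region, since $Y(0)=0$.

In the other cases, start from the first time at which $\operatorname{Re}Z\le\Lambda$, and slow time down by the factor $\kappa/2$. Pass to a subsequence along which the starting point converges. The equation converges to
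$$\dot Z=-\frac Z{Z+c},\qquad c=Y(x_0).$$
Along this flow, $Z+c\log Z$ decreases at unit speed. Thus $E=\operatorname{Im}Z+c\arg Z$ is conserved, with $E=\pi y_0+O(1/\Lambda)$.

At the singular point $-c$ we have $E=\pi c$. Since $y_0\ne c$, for large $\Lambda$ the limiting trajectory avoids this point. It is therefore approximated by the true one on bounded intervals of the slowed time.

Along the limiting trajectory, $\operatorname{Re}Z+c\log|Z|\to-\infty$. So either $\operatorname{Re}Z\to-\infty$ and $\operatorname{Im}Z\to E-\pi c$, or $Z\to0$. The first alternative requires $E\ge\pi c$, and the second requires $E\le\pi c$.

If $y_0>c$, the true solution therefore enters $\operatorname{Re}Z\le-\Lambda$, and (ii) follows as $\Lambda\to\infty$. If $y_0<c$, it enters an arbitrarily small disk around $0$, and (3.12) gives (iii). ∎

**Lemma 3.7.** *$Y^\kappa\to Y^\delta$ locally uniformly, in probability.*

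*Proof.* Fix $F\in C_c^\infty(\mathbb U)$, and define $\hat I_t$ by (3.6) with $\hat g$ in place of $g$. Lemma 3.6, the monotonicity of $\operatorname{Im}\hat g$ in time, dominated convergence and tightness give
$$\hat I_{t(x)}-\int_0^x\!\!\int_0^{Y^\kappa(x')}F(x',y)\,dy\,dx'\to0 \tag{3.13}$$
in probability. The convergence is locally uniform in $x$, because $\hat I$ is a difference of two monotone functions with continuous limits.

Let $\mathbb P^F$ have density $\exp\big(\Xi[h^0](F)-\frac12\operatorname{Var}\Xi[h^0](F)\big)$ with respect to $\mathbb P$. These densities are bounded in $L^2$, so tightness and (3.13) persist under $\mathbb P^F$. By (2.4) and Hadamard's formula, the conditional expectation of the density given $\eta_\delta$ is the stochastic exponential of $-\kappa^{-1/2}\int\partial_t\hat I_t\,d\hat B_t$. By Girsanov's theorem, $N-2\hat I_{t(\cdot)}$ is a local martingale under $\mathbb P^F$.

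Hence every limit of $Y^\kappa$ under $\mathbb P^F$ is a weak solution of
$$dY=\Big(\delta+2\int_0^YF(x,y)\,dy\Big)dx+2\sqrt Y\,d\beta,\qquad Y(0)=0 .$$
This equation has a unique law, by the Yamada–Watanabe theorem. The process $Y^\delta$ solves it under the measure with density $e^{\xi(F)-\|F\|^2/2}$. Using Theorem 1.2(a), we get
$$\mathbb E[e^{\xi(F)}\Psi(Y^\kappa)]\to\mathbb E[e^{\xi(F)}\Psi(Y^\delta)]$$
for all $F$ and all bounded continuous $\Psi$.

So $(\xi,Y^\kappa)\to(\xi,Y^\delta)$ in law. Since $Y^\delta$ is a function of $\xi$, the convergence holds in probability. ∎

*Proof of Theorem 1.4.* We first need an estimate to exclude that the curve turns back underneath itself. For rational $q>0$, let $E_q$ be the event that, from time $q$ until the next zero of $Y^\kappa$,
$$Y^\kappa(x)\ge\tfrac12Y^\kappa(q)\,e^{-\kappa v(x)/4},\qquad v(x)=\int_q^x\frac{dx'}{Y^\kappa(x')}.$$
By (3.10) and Itô's formula, $\log(Y^\kappa(x)/Y^\kappa(q))\ge2\beta_{v(x)}-2v(x)$ for a Brownian motion $\beta$. So $\mathbb P(E_q^c)\le2^{1-\kappa/8}$.

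Given any sequence, pass to a subsequence along which, almost surely, $Y^\kappa\to Y^\delta$ and each $E_q$ holds eventually. Let $C_\kappa=\Sigma\eta_\delta[0,t(x_*+1)]$.

We claim that any limit $(x_0,y_0)$ of points $\Sigma z_\kappa\in C_\kappa$ lies on the graph of $Y^\delta$ over $[0,x_*+1]$. We may assume $z_\kappa\in\mathbb H$, since such points are dense in the curve. By Lemma 3.6(i) and (ii), it only remains to exclude the case $0<x_0\le x_*+1$ and $y_0<Y^\delta(x_0)$.

In that case, choose a rational $q>x_0$ with $Y^\delta>0$ on $[x_0,q]$. By Lemma 3.6(iii), $z_\kappa$ has not been hit by time $q$, and $|Z(q)|\le Y^\kappa(q)/8$ for large $\kappa$. On $E_q$, (3.12) keeps $|Z|\le Y^\kappa/4$ until the next zero of $Y^\kappa$. At that zero the tip is on $\mathbb R$, and $z_\kappa$ is swallowed without being hit. So it is never hit, which proves the claim.

The set $C_\kappa$ is connected and contains the origin. By the claim, it eventually lies in any given neighborhood of the graph.

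It also reaches $\{x=x_*\}$. To see this, take $x_0\in(x_*,x_*+1)$ with $Y^\delta(x_0)>0$, take $0<y_0<Y^\delta(x_0)$, and let $z=x_0+i\sigma y_0$. By Lemma 3.6(iii),
$$\operatorname{Im}z-\operatorname{Im}\hat g_{t(x_*+1)}(z)\sim\sigma y_0 .$$
The left side is the expected height at which planar Brownian motion from $z$ first hits the curve or $\mathbb R$. If the curve stayed in $\{\operatorname{Re}<x_*\}$, it would be hit with probability $O(\sigma)$, at height $O(\sigma)$. This is a contradiction.

The stopped curve thus joins the origin to $\{x=x_*\}$ inside a shrinking neighborhood of a continuous graph. Hence it converges to that graph in the Hausdorff distance. ∎

### 3.5 Fluctuations of radial SLE

In this section $f_t=f_t^{\rm rad}$. It solves
$$\partial_tf_t=-zf_t'\,H(z\bar\zeta_t),\qquad H(w)=\frac{1+w}{1-w}. \tag{3.14}$$

**Lemma 3.8.** *For every $T$, $X^\kappa$ is tight in $C([0,T]\times\overline{\mathbb D})$ as $\kappa\to\infty$.*

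*Proof.* Fix $t\le T$ and a deterministic $w_0\in\mathbb D$. Put $z=\zeta_tw_0$, $\beta_s=B_{t-s}-B_t$ and $w_s=\bar\zeta_{t-s}\,f_{t-s}^{-1}(f_t(z))$. Then $|w_s|$ is nonincreasing. With $D=w\partial_w$, Itô's formula gives, for holomorphic $\Psi$,
$$d\Psi(w)=-\big(H\,D\Psi+\tfrac\kappa2D^2\Psi\big)ds-i\sqrt\kappa\,D\Psi\,d\beta. \tag{3.15}$$
We also have
$$u:=\log\frac{e^tf_t(z)}z=-2\int_0^t\frac w{1-w}\,ds,\qquad v:=\log\frac{zf_t'(z)}{f_t(z)}=-2\int_0^t\frac w{(1-w)^2}\,ds .$$
Since $\partial_s\log(1-|w|^2)=2|w/(1-w)|^2$, it follows that
$$\int_0^t\Big|\frac w{1-w}\Big|^2ds\le m:=\log\frac e{1-|z|}.$$

*Regularity in space.* Taking $\Psi=-\log(1-w)$ in (3.15) gives
$$\frac{\kappa+4}4\,v=\Psi(w_t)-\Psi(w_0)+\frac u2+i\sqrt\kappa\,N,\qquad N=\int_0^t\frac w{1-w}\,d\beta .$$
Hence $|v|\le4|N|/\sqrt\kappa+Cm/\kappa$. The real and imaginary parts of $N$ have quadratic variation at most $m$. Now $z(X_t^\kappa)'=\frac{\sqrt\kappa}2(e^v-1)$ and $|e^v-1|\le|v|e^{|v|}$. So for each $p\geq 4$ and $\kappa\ge\kappa_0(p)$,
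$$\mathbb E|z(X_t^\kappa)'(z)|^p\le C_pm^pe^{C_pm/\kappa}\le C_p(1-|w_0|)^{-1/2}.$$
Integrating over $w_0$ removes the rotation by $\zeta_t$. By holomorphy, $\mathbb E\int_{\mathbb D}|(X^\kappa_t)'|^p\le C_p$. By Morrey's inequality, the Hölder-$\frac12$ seminorm of $X_t^\kappa$ on $\overline{\mathbb D}$ is bounded in every $L^p$, uniformly in $t\le T$ and $\kappa\ge\kappa_0(p)$.

*Small times.* Take $\Psi=\mathrm{Li}_2$, for which $D^2\Psi=w/(1-w)$. Then (3.15) gives
$$X^\kappa_t(z)=\frac2{\sqrt\kappa}\Big(\Psi(w_t)-\Psi(w_0)+\int_0^tH\,D\Psi\,ds\Big)+2i\int_0^tD\Psi\,d\beta .$$
If $|w_0|\le1-\varrho$, then $|\Psi'|$ and $|H|$ are at most $C/\varrho$ along the path, and $|w_t-w_0|\le\sqrt\kappa|\beta_t|+2t/\varrho$. So $\|X_t^\kappa(z)\|_{L^p}\le C_p\varrho^{-2}\sqrt t$ for $t\le1$.

Cauchy's formula and the Hölder bound now give
$$\big\|\sup_{\overline{\mathbb D}}|X_t^\kappa|\big\|_{L^p}\le C_p\big(\varrho^{-3}\sqrt t+\sqrt\varrho\big).$$
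Choosing $\varrho=t^{1/7}/2$ yields the bound $C_pt^{1/14}$.

*Regularity in time.* Write $f_{t+s}=f_t\circ\tilde f_s$, where $\tilde f_s$ is a rotated copy of $f_s$. Then
$$X^\kappa_{t+s}=X^\kappa_t\circ\tilde f_s+\tilde X^\kappa_s,\qquad|\tilde f_s(z)-z|\le s+\sup|\tilde X_s^\kappa| .$$
The two previous bounds give $\big\|\sup_{\overline{\mathbb D}}|X^\kappa_{t+s}-X^\kappa_t|\big\|_{L^p}\le C_ps^{1/28}$. Kolmogorov's criterion with $p>28$, together with the spatial bound, proves tightness. ∎

*Proof of Theorem 1.5.* Expand $X_t^\kappa(z)=\sum_{n\ge1}b_n^\kappa(t)z^n/n$. Equation (3.14) becomes
$$\dot b_n^\kappa=-nb_n^\kappa-n\sqrt\kappa\,\bar\zeta^{\,n}-2n\sum_{k=1}^{n-1}b_k^\kappa\,\bar\zeta^{\,n-k}. \tag{3.16}$$
By Itô's formula,
$$-n\sqrt\kappa\int_0^t\bar\zeta^{\,n}ds=2iZ_n^\kappa(t)+\frac{2(\bar\zeta_t^{\,n}-1)}{n\sqrt\kappa},\qquad Z_n^\kappa(t)=\int_0^t\bar\zeta^{\,n}dB .$$
In particular, $\int_0^t\bar\zeta^{\,n}ds\to0$ locally uniformly in probability for every $n\ne0$.

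This has two consequences. First, the $b_k^\kappa$ are tight in $C[0,T]$, so the time integral of the last term in (3.16) vanishes in the limit. Second, the brackets of the martingales $B,Z_1^\kappa,Z_2^\kappa,\dots$ converge. By the martingale central limit theorem, the $Z_n^\kappa$ converge, jointly with $B$, to independent complex Brownian motions $Z_n$. These are independent of $B$ and satisfy $\mathbb E|Z_n(t)|^2=t$.

With Lemma 3.8, this shows that $X^\kappa\to X=\sum b_nz^n/n$, where
$$db_n=-nb_n\,dt+2i\,dZ_n,\qquad b_n(0)=0 .$$

Define $\mathcal H(e^{-t+i\theta})=\operatorname{Re}X_t(e^{i\theta})$. Then
$$\partial_\theta\mathcal H+B_t=B_t-\operatorname{Im}\sum_{n\ge1}b_n(t)e^{in\theta}.$$
This field is centered and Gaussian. Its covariance between $e^{-s+i\theta}$ and $e^{-t+i\theta'}$, for $s\le t$, is
$$s+\sum_{n\ge1}\frac{e^{-n(t-s)}-e^{-n(t+s)}}n\cos n(\theta-\theta'),$$
which is the Green's function of $\mathbb D$.

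It remains to treat $\mathcal H^\kappa$. The curve is space-filling, so by tightness it has covered $\{|z|\ge e^{-T}\}$ by time $T+1$, with probability tending to one. With $\tau=\tau(z)$ we have
$$z=f_\tau(\zeta_\tau)=\zeta_\tau\exp\big(-\tau+2\kappa^{-1/2}X^\kappa_\tau(\zeta_\tau)\big).$$
Thus $\mathcal H^\kappa(z)=\operatorname{Re}X^\kappa_\tau(\zeta_\tau)$, and $(\tau,\zeta_\tau)-(-\log|z|,z/|z|)\to0$ uniformly in $z$. The equicontinuity of $X^\kappa$ gives $\mathcal H^\kappa\to\mathcal H$, jointly with $(B,X^\kappa)$. ∎

## 4 Comments

1. **Flow lines from the tip.** Let $\tau$ be a finite stopping time of $B$, and let $\phi=f_\tau(B_\tau+\cdot)$. By the Markov property of the coupling, $h\circ\phi-\chi\arg\phi'$ is the field (2.2) built from $B_{\tau+\cdot}-B_\tau$. Theorems 1.1 and 1.4 then show that the stretched flow line with parameter $\delta$ started at $\eta(\tau)$ converges to the graph of
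$$x\mapsto\ell_\tau(x)+\tilde Y^\delta(x-B_\tau),\qquad x\ge B_\tau,$$
where $\tilde Y^\delta$ is a copy of $Y^\delta$ independent of the past.

2. **The squared free field.** The value $\delta=1$ is the angle at which the formal vector field is tangent to $\mathbb R_+$. Then $\tilde Y^1=\varphi^2$ for a Brownian motion $\varphi$, that is, a one-dimensional GFF. Let $\tau$ be the time at which $\ell_\cdot(0)$ reaches $c$. The isomorphism theorem $\ell_\tau+\varphi^2\overset{d}{=}(\sqrt c+\varphi)^2$ [EKMRS] describes exactly the limit in the previous comment. This gives a geometric reading of the coincidence noticed in [APW]: the squared free field is the tangent flow line of SLE$_\infty$, and the local time profile is its neighbor at $\delta=0$.

3. **The macroscopic scale.** In Theorem 1.2 only the vertical derivatives of the fields survive. In the radial mating of trees of [AY], at the scale of Theorem 1.5, we expect the two peanosphere noises to converge to the two components of $\nabla\Phi\pm\nabla^\perp h$. We also expect a joint large deviation principle extending [APW, VW]. Both questions remain open.

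4. **The rate.** The exponent $1/2$ in Theorem 1.1 matches the modulus of continuity of local time at the scale $1/\kappa$. We expect it to be sharp, but have not proved this.
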